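\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb,mathtools,tikz,tikz-cd,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{propdef}[theorem]{Proposition/Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aug}{\mathcal{A}\mathsf{ug}_+}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
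\newcommand{\cT}{\mathcal{T}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ol}{\overline}

\title{A direct proof that augmentations are sheaves for Legendrian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of a theorem of An, Bae and Su: the
augmentation category of a bordered Legendrian graph is unital, invariant under
Legendrian isotopy, and equivalent to the category of sheaves of microlocal rank
one. We write down the equivalence for an arbitrary regular front by counting
half-disks. Unitality and invariance are then corollaries. The proof uses no
Reidemeister moves, no normal forms and no computation of higher products, and it
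does not assume the theorem for links.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Legendrian $\Lambda$ in a one-jet space has two invariants of very different
origin. One is the Chekanov--Eliashberg DGA, whose differential counts holomorphic
disks. The other is the category of constructible sheaves on the front space with
micro-support in $\Lambda$ \cite{STZ}. The comparison theorems between sheaves and
Fukaya categories \cite{NZ,GPS} suggest that representations of the first should be
objects of the second. For links in $\RR^3$, Ng, Rutherford, Shende, Sivek and
Zaslow \cite{NRSSZ} organized the augmentations into a unital $A_\infty$-category
$\Aug$, and identified it with the category $\cC_1$ of sheaves of microlocal rank one.

An, Bae and Su extended this to Legendrian graphs, whose DGA \cite{AB} has
infinitely many generators at each vertex. Our purpose is to give a simpler proof
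of their theorem.

\begin{theorem}[{\cite[Theorem~1.2]{ABS}}]\label{thm:main}
Let $\KK$ be a field, and let $\cT=(T_\sL\to T\leftarrow T_\sR)$ be a bordered
Legendrian graph with a $\ZZ$-valued Maslov potential. Its front copies define a
diagram of $A_\infty$-categories
\[
\Aug(\cT)=\bigl(\Aug(T_\sL)\leftarrow\Aug(T)\to\Aug(T_\sR)\bigr),
\]
in which the objects of $\Aug(T)$ are the augmentations of the
Chekanov--Eliashberg DGA of $T$. Moreover:
\begin{enumerate}
\item there is an $A_\infty$-equivalence from $\Aug(\cT)$ to
$\cC_1(\cT)=\bigl(\cC_1(T_\sL)\leftarrow\cC_1(T)\to\cC_1(T_\sR)\bigr)$;
\item the categories and functors in $\Aug(\cT)$ are unital;
\item up to $A_\infty$-equivalence, $\Aug(\cT)$ is invariant under Legendrian
isotopy and basepoint moves.
\end{enumerate}
\end{theorem}

As in \cite{ABS}, \emph{unital} means homologically unital, and an
\emph{equivalence} is a functor that is fully faithful and essentially surjective
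on cohomology categories.

The proof in \cite{ABS} begins with (3). Each Reidemeister move is lifted to a
sequence of moves on all the $m$-copies, and then to a zig-zag of stabilizations of
DGAs. Part (2) is deduced from a normal form. For (1), the front is put in a special
position and cut into elementary pieces. The pieces without vertices are taken from
\cite{NRSSZ}, the $A_\infty$-structure at a vertex is computed, and the local
equivalences are glued.

We prove (1) first, for the front as it is given, and deduce (2) and (3). The
equivalence is a composition
\[
\Aug(T)\xrightarrow{\ \fF\ }\cM(T)\xrightarrow{\ \fR\ }\cC_1(T).
\]
An object of $\cM(T)$ consists of a filtered complex between each two consecutive
singular points of the front, and a quasi-isomorphism across each singular point.
Three observations make the argument short.
\begin{itemize}
\item Half-disks define such complexes and maps over the DGA itself, by one formula
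for all singular points. An $m$-copy of $T$ is again a Legendrian graph, so the same
formula gives all the higher terms of $\fF$. We never need to know what they are.
\item Full faithfulness involves only the $2$-copy. A singular point with $r$
strands on its right contributes $\binom r2$ generators to a morphism complex. They
correspond to the $\binom r2$ entries of an $r\times r$ matrix below the diagonal.
\item An augmentation at a vertex is a homotopy equivalence between the strands on
its left and those on its right. Over a field, every quasi-isomorphism arises this
way up to homotopy. This gives essential surjectivity.
\end{itemize}
From the theory of the DGA we use only that it is well defined, and not that it is
invariant. From sheaf theory we use basic facts in \cite{KS} and, for part (3) alone,
the quantization theorem of Guillermou, Kashiwara and Schapira \cite{GKS}.

Many ingredients have antecedents. Half-disks are due to Sivek \cite{Sivek}. For
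fronts without vertices, the local formulas go back to \cite{Ng,Kalman,NRSSZ,Su}.
The objects of $\cM(T)$ are a variant of the Morse complex sequences of Pushkar,
Henry and Rutherford \cite{Henry,HR}, and for parallel strands $\cM(T)$ is the Morse
complex category of \cite{NRSSZ}. Rutherford and Sullivan \cite{RS} build sheaves
from diagrams of complexes by mapping cylinders, at the level of objects and for
surfaces; our $\fR$ is in the same spirit. Augmentations at a vertex are described
as curved differentials in \cite{ABScount}. They are essentially the strong homotopy
equivalences of Markl \cite{Markl}, and our formula at a vertex is an instance of
homological perturbation. The crossing condition and the use of \cite{GKS} for
invariance come from \cite{STZ}. For a different recent comparison between contact
homology and sheaves, in which a singular Legendrian serves as a stop, see \cite{Liu}.

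\subsection*{Organization}
In Section~\ref{sec:setup}, we recall the DGA and compute how half-disks pass a
singular point. In Section~\ref{sec:aug}, we recall the augmentation category and
construct $\cM(T)$ and $\fF$. In Section~\ref{sec:sheaf}, we show that $\fR$ is an
equivalence and that $\cC_1(\cT)$ is invariant. In Section~\ref{sec:main}, we show
that $\fF$ is an equivalence and prove Theorem~\ref{thm:main}.

\section{Setup}\label{sec:setup}

\subsection{Bordered Legendrian graphs}

Let $I=(x_\sL,x_\sR)$ and $M=I\times\RR_z$. We regard $(x,y,z)\in J^1I$ as the ray
spanned by $y\,dx-dz$ in $T^*_{(x,z)}M$. A \emph{bordered Legendrian graph} $T$ is a
finite graph embedded in $J^1\ol I$ with smooth Legendrian edges. The half-edges at
a vertex point in distinct directions, and $T$ meets each boundary plane
transversally, in ends of distinct heights. Finitely many points on the edges are
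\emph{basepoints}, and each closed component contains a vertex or a basepoint. The
\emph{borders} $T_\sL$ and $T_\sR$ are the parallel strands over thin collars of the
ends of $I$.

We use the same letter $T$ for the front, which is regular as in \cite{ABS}. Its
\emph{singular points} are finitely many crossings, cusps, vertices and basepoints.
They are distinct, except that a basepoint may \emph{mark} a cusp. A \emph{Maslov
potential} $\mu$ is a $\ZZ$-valued function, locally constant away from cusps and
vertices, which is larger by one on the upper branch of each cusp than on the lower.

\begin{assumption}\label{ass:slice}
The singular points $p_1,\dots,p_n$ have distinct $x$-coordinates $x_1<\dots<x_n$.
\end{assumption}

This is arranged by a small diffeomorphism of $M$, which changes neither the
diagrams defining $\Aug$ nor the category of sheaves.

\begin{notation}
Put $x_0=x_\sL$ and $x_{n+1}=x_\sR$, and fix $\xi_s\in(x_s,x_{s+1})$. Over
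$[x_s,x_{s+1}]$ the front consists of the graphs of $C^1$ functions
$f_1\ge f_2\ge\cdots$, called \emph{strands}. Let $C_s$ be the graded vector space
with a basis vector $e_a$ of degree $-\mu(a)$ for each strand $a$.

At $p=p_s$, let $\sN$ and $\sS$ be the sets of strands passing above and below $p$.
Let $\sW$ and $\sE$ be the sets of strands reaching $p$ from the left and from the
right. Thus
\[
C_{s-1}=C_\sN\oplus C_\sW\oplus C_\sS,\qquad C_s=C_\sN\oplus C_\sE\oplus C_\sS .
\]
We call $C_\sW$ and $C_\sE$ the \emph{blocks} at $p$. Unless $p$ is a crossing, all
strands in $\sW\cup\sE$ have the same slope at $p$.

Matrices act on row vectors, and $\circ$ denotes composition of maps. For a matrix
$X$ over a graded algebra, $\ol X$ is the matrix with entries
$(-1)^{|X_{ab}|}X_{ab}$, so that $\partial(XY)=(\partial X)Y+\ol X\,\partial Y$.
\end{notation}

\subsection{Bordered Chekanov--Eliashberg DGAs}

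We recall the definition from \cite{AB,ABScount,ABS}. A basepoint is treated as a
bivalent vertex. Suppose first that every cusp is marked, so that every singular
point is a crossing or a vertex.

In \emph{Ng's resolution} of the front, the descending strand passes over at each
crossing, and a half \emph{twist} on $\sW=\{1,\dots,\ell\}$ is inserted just left of
each vertex. In the twist, $a$ passes over $b$ at a crossing $c_{ab}$ whenever $a<b$.
From left to right, the strand $a$ first descends through
$c_{a\ell},\dots,c_{a,a+1}$, and then ascends through $c_{a-1,a},\dots,c_{1a}$; see
Figure~\ref{fig:twist}. The resolution of $p_s$ lies between $\xi_{s-1}$ and $\xi_s$
and has no vertical tangents.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.7,yscale=0.95,thick]
\draw (0,0)--(2,2)--(3,1);
\draw (1,0)--(2,1)--(3,1);
\draw[white,line width=5pt] (0,1)--(0.8,0.2);
\draw (0,1)--(1,0);
\draw[white,line width=5pt] (0,2)--(1.8,0.2);
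\draw (0,2)--(2,0)--(3,1);
\draw (3,1)--(4,1.7) (3,1)--(4,0.3);
\node at (3,1) {$\bullet$};
\node[left] at (0,2) {$1$}; \node[left] at (0,1) {$2$}; \node[left] at (0,0) {$3$};
\node at (0.5,0.08) {$c_{23}$}; \node at (1,1.42) {$c_{13}$};
\node at (1.5,0.08) {$c_{12}$};
\end{tikzpicture}
\caption{The resolution of a vertex with $|\sW|=3$ and $|\sE|=2$}\label{fig:twist}
\end{figure}

The algebra $A(T)$ is freely generated over $\KK$ by the following.
\begin{itemize}
\item Elements $k_{ab}$ of degree $\mu(a)-\mu(b)-1$, for strands $a<b$ of the left
border. They form a strictly upper triangular matrix $K$.
\item The crossings of the resolution, of degree
$\mu(\text{over})-\mu(\text{under})$.
\item The \emph{corners} at each vertex. A corner turns clockwise from a half-edge
$a$ to a half-edge $b$ through a positive angle, possibly exceeding $2\pi$. Its
\emph{weight} $w$ is the number of times it passes a vertical direction, and its
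degree is $\mu(a)-\mu(b)+w-1$.
\end{itemize}
The corners of weight $w$ at a vertex form a matrix $V_w$ indexed by $\sW\sqcup\sE$.
It is block diagonal for even $w$ and block off-diagonal for odd $w$. The two blocks
of $V_0$ are strictly upper triangular, and for $w\geq1$ every entry of the two
blocks is a generator. One sets
\begin{equation}\label{eq:internal}
\partial K=-\ol KK,\qquad
\partial V_w=\delta_{w,2}\cdot1-\sum_{i+j=w}\ol V_iV_j .
\end{equation}

For a crossing $c$, the element $\partial c$ is the sum of the words of all
\emph{disks} at $c$. A disk is an orientation-preserving immersed polygon with
boundary on the resolution. It has one \emph{positive} corner, covering the left or
right quadrant of $c$. Its other corners cover top or bottom quadrants of crossings,
or are corners at vertices. It may also have vertical sides on the left border,
which are read as letters $k_{ab}$. The word is read counterclockwise from the
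positive corner. Each right or bottom quadrant of a crossing $c'$ that is used as a
corner contributes the sign $(-1)^{|c'|-1}$.

A \emph{half-disk} at $\xi$ is defined in the same way, in the part of the diagram
with $x\le\xi$, except that the positive corner is replaced by a vertical side on
the line $x=\xi$. Let $G(\xi)_{ab}$ be the sum of the words of the half-disks whose
side has its top on the strand $a$ and its bottom on $b$. Write $G_s=G(\xi_s)$, so
that $G_0=K$. The border maps
\[
A(T_\sL)\xrightarrow{\iota_\sL}A(T)\xleftarrow{\iota_\sR}A(T_\sR)
\]
send the respective matrices $K$ to $G_0$ and $G_n$.

That $\partial^2=0$ and that $\iota_\sR$ is a DGA map are part of the construction in
\cite{AB} and \cite[\S3]{ABScount}. Applied to the part of $T$ left of $\xi_s$, whose
DGA is a sub-DGA of $A(T)$ by Lemma~\ref{lem:shape} below, they give
\begin{equation}\label{eq:G}
\partial G_s=-\ol G_sG_s .
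\end{equation}

If $T$ has unmarked cusps, let $\widetilde T$ be obtained by marking them. The
resolution of $T$ is that of $\widetilde T$ with the new vertices erased. At each new
vertex, the two corners covering a single sector have degree $0$, and all other
corners have positive degree. Comparing disks, $A(T)$ is the quotient of
$A(\widetilde T)$ that sends these two corners to $1$ and the others to $0$. So every
formula for $\widetilde T$ specializes to one for $T$.

\begin{remark}\label{rem:signs}
Putting the signs on the other side of an understrand changes at most the sign of
that generator. In \cite[\S2.2]{ABS}, the element $\iota_\sR(k_{ab})$ carries an extra
sign $(-1)^{\mu(a)-\mu(b)}$. This is conjugation by a diagonal matrix. It induces an
automorphism of $\Aug(T_\sR)$, which can be absorbed in the right-hand component of
the equivalence.
\end{remark}

\subsection{Continuation matrices}

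In the next two lemmas every cusp is marked.

\begin{lemma}\label{lem:shape}
A disk or half-disk is of one of two kinds.
\begin{enumerate}
\item It is a strip from the right quadrant of a twist crossing to a corner of
weight $0$ at the vertex of that twist.
\item Its positive corner, or its side on $x=\xi$, is the only local maximum of the
$x$-coordinate on it.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow a boundary arc leftwards through a twist. If it bounds the disk from above,
it can turn only at bottom quadrants, and each turn increases the label of its
strand. If it bounds the disk from below, it can turn only at top quadrants, and each
turn decreases the label. At the left end of the twist the labels increase
downwards. Hence:
\begin{itemize}
\item[$(*)$] a vertical segment of the disk whose top has a larger label than its
bottom must, when moved to the left, shrink to a positive corner inside the twist.
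\end{itemize}
Any local maximum other than those named in (2) is a corner of weight $0$ between two
half-edges in $\sW$. Then $(*)$ applies to the segment next to it, and the strip
swept out is the whole disk.
\end{proof}

\begin{lemma}\label{lem:local}
At $p=p_s$, write $G=G_{s-1}$. Then
\begin{equation}\label{eq:local}
G_s=\begin{pmatrix}
G^{\sN\sN}&G^{\sN\sW}P&G^{\sN\sS}+G^{\sN\sW}HG^{\sW\sS}\\
0&D&QG^{\sW\sS}\\
0&0&G^{\sS\sS}
\end{pmatrix},
\end{equation}
where $P,Q,H,D$ are as follows.
\begin{enumerate}
\item If $p$ is a crossing $c$, then
$P=\left(\begin{smallmatrix}c&1\\1&0\end{smallmatrix}\right)$, $Q=\ol P^{\,-1}$ and
$H=D=0$. Moreover $\partial c$ is the upper right entry of $G^{\sW\sW}$.
\item If $p$ is a vertex, let $U$ be the unipotent upper triangular matrix with
entries $c_{ab}$. Then
\begin{gather}
P=UV_1^{\sW\sE},\quad Q=V_1^{\sE\sW}\ol U^{\,-1},\quad
H=UV_2^{\sW\sW}\ol U^{\,-1},\quad D=V_0^{\sE\sE},\notag\\
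\partial U=G^{\sW\sW}U+\ol U\,\ol V_0^{\sW\sW}.\label{eq:U}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
On a half-disk, $x$ has a single local maximum, and a vertical segment joining two
boundary points separates the domain. This has two consequences. First, each segment
on $x=\xi_{s-1}$ cuts off a half-disk on its left. Second, if a corner at a vertex is
cut into wedges along its vertical rays, exactly one wedge lies to the right of the
vertex. Indeed, with no such wedge the corner would be a local maximum, and two such
wedges would lead to two local maxima. So only corners from $V_0^{\sE\sE}$, $V_1$ and
$V_2^{\sW\sW}$ occur. It remains to list what can happen to a vertical segment as it
moves from $\xi_s$ to $\xi_{s-1}$.

At a crossing, a lower boundary on the upper strand of $\sE$ goes straight or turns
at the top quadrant. An upper boundary on the lower strand of $\sE$ goes straight or
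turns at the bottom quadrant. This gives $P$ and
$Q=\left(\begin{smallmatrix}0&1\\1&-\ol c\end{smallmatrix}\right)$. A segment with
both ends in $\sE$ would run into a positive corner, so $D=0$. By
Lemma~\ref{lem:shape}, the disks at $c$ use the left quadrant, and so correspond to
half-disks between the two strands of $\sW$.

At a vertex, a segment with both ends in $\sE$ closes up in a corner from
$V_0^{\sE\sE}$. If just one end is in $\sE$, it passes to $\sW$ through a corner from
$V_1$. A segment from $\sN$ to $\sS$ either passes over the vertex or is split in two
by a corner from $V_2^{\sW\sW}$. In the twist, a lower boundary can turn only from the
ascending part of a strand to the descending part of another. So it turns at most
once, and contributes $U$. An upper boundary can turn along any increasing chain of
labels, and contributes $\sum_j(1-\ol U)^j=\ol U^{\,-1}$. This proves
\eqref{eq:local}.

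Consider finally a disk at $c_{ab}$. If it uses the left quadrant, its upper boundary
cannot turn in the twist: it would reach a label larger than $b$, and $(*)$ would
force a second positive corner. Its lower boundary turns at most once, at some
$c_{ib}$ with $a<i<b$. These disks give $(G^{\sW\sW}U)_{ab}$. If it uses the right
quadrant, it ends at the vertex, where its upper boundary must have the larger label.
So the upper boundary cannot turn, as it would reach a label smaller than $a$. The
lower boundary turns at most once, at some $c_{ai}$ with $a<i<b$. These disks give
$(-1)^{|c_{ab}|-1}(UV_0^{\sW\sW})_{ab}$, which is the last term of \eqref{eq:U}.
\end{proof}

\begin{propdef}\label{prop:Phi}
Define the \emph{continuation matrices}
\begin{equation}\label{eq:Phi}
\Phi_s=\begin{pmatrix}1&0&0\\0&P&HG_{s-1}^{\sW\sS}\\0&0&1\end{pmatrix},
\qquad \Phi(\xi_r,\xi_s)=\Phi_{r+1}\cdots\Phi_s .
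\end{equation}
Then $\Phi=\Phi(\xi_r,\xi_s)$ is a count of half-disks, so it is unchanged by planar
isotopy of the diagram between the two lines. It satisfies
\begin{equation}\label{eq:chain}
\partial\Phi=G_r\Phi-\ol\Phi G_s .
\end{equation}
\end{propdef}

\begin{proof}
Take the part of $T$ over $[\xi_r,\xi_s]$, with its own left border matrix $K$, and
add a horizontal strand $0$ above it. Let $\kappa$ be the row of new generators
$k_{0a}$. By \eqref{eq:local}, row $0$ of the right border matrix is $\kappa\Phi$.
Thus $\Phi_{ab}$ counts the half-disks between the strands $0$ and $b$ whose word
starts with $k_{0a}$. Row $0$ of \eqref{eq:G} at the two ends reads
\[
\partial\kappa=-\ol\kappa K,\qquad
\partial(\kappa\Phi)=-\ol\kappa\,\ol\Phi G_s .
\]
Comparing the coefficients of $\ol\kappa$ gives $\partial\Phi=K\Phi-\ol\Phi G_s$. Now
substitute $G_r$ for $K$, which is a DGA map by Lemma~\ref{lem:local} and
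\eqref{eq:G}.
\end{proof}

Equations \eqref{eq:G} and \eqref{eq:chain} say that
$e_a\mapsto\sum_b(G_s)_{ab}e_b$ makes $A(T)\otimes C_s$ a DG module, and that $\Phi_s$
is a chain map between these modules.

\section{Augmentation categories}\label{sec:aug}

\subsection{Consistent sequences}\label{sec:copies}

The \emph{front $m$-copy} $T^{(m)}$ is the union of the copies $T^1,\dots,T^m$ of
$T$, translated downwards by $0=\delta_1\ll\delta_2\ll\dots\ll\delta_m\ll1$
\cite[\S3.1]{ABS}. Its singular points lie in small \emph{boxes} around the $p_s$.
The box at $p_s$ contains the $m$ copies of $p_s$ and the following crossings. Let
$a>b$ be both in $\sW$ or both in $\sE$, and let $i<j$. Since $f_b-f_a$ is strictly
monotone near $x_s$, the copies $a^i$ and $b^j$ cross exactly once, where
$f_b-f_a=\delta_j-\delta_i$.

By the choice of the $\delta_i$, the order of these crossings along a strand depends
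on the copies only through the relative order of their indices. Hence deleting some
copies leaves a diagram which is, box by box, planar isotopic to a smaller front
copy. This property is called \emph{consistency}. After a small perturbation we can
apply Section~\ref{sec:setup} to $T^{(m)}$.

A generator of $A(T^{(m)})$ has \emph{type} $(i,j)$ if its upper strand, overstrand or
initial half-edge is in $T^i$ and its other end is in $T^j$. The words in its
differential are composable paths from $i$ to $j$. Let
$\epsilon_1,\dots,\epsilon_m\colon A(T)\to\KK$ be augmentations. Replace each
generator of type $(i,i)$ by its value under $\epsilon_i$, and each generator of type
$(i,j)$ with $i>j$ by zero. This defines a differential on the path algebra
$\Omega=\bigoplus_{i\le j}\Omega^{ij}$ of the finitely many remaining generators.

\begin{definition}[{\cite[\S3]{NRSSZ}, \cite[\S4]{ABS}}]
The objects of $\Aug(T)$ are the augmentations of $A(T)$. The space
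$\Hom(\epsilon_1,\epsilon_2)$ has a basis element $g^\vee$ of degree $|g|+1$ for each
generator $g$ of type $(1,2)$. The coefficient of $g^\vee$ in
$m_k(g_k^\vee,\dots,g_1^\vee)$ is, up to sign, the coefficient of
$g_1^{12}\cdots g_k^{k,k+1}$ in $\partial g^{1,k+1}\in\Omega$. The functors to
$\Aug(T_\sL)$ and $\Aug(T_\sR)$ are obtained in the same way from $\iota_\sL$ and
$\iota_\sR$.
\end{definition}

The signs are the Koszul signs that make $\Omega$ dual to the bar construction on the
spaces $\Hom(\epsilon_i,\epsilon_j)$, $i<j$. By consistency, the $A_\infty$-relations
are the equation $\partial^2=0$, and the functor relations say that $\iota_\sL$ and
$\iota_\sR$ commute with $\partial$. So the diagram $\Aug(\cT)$ is well defined.

\subsection{Morse complex sequences}

A map $C_s\to C_s$ is \emph{filtered} if it sends each $e_a$ into the span of the
$e_b$ with $b\ge a$. A map from $C_{s-1}$ or $C_s$ to $C_s$ is
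\emph{$p_s$-filtered} if it sends each $e_a$ into the span of those $e_b$ whose
strands are not higher than $a$ at $x=x_s$. We denote these spaces of maps by $\Fil$
and $\Fil_{p_s}$. The graded pieces of the second filtration are the block and the
lines $\KK e_a$ for $a\in\sN\cup\sS$.

Suppose the spaces carry filtered differentials. A \emph{$p_s$-equivalence} is a
$p_s$-filtered chain map of degree $0$ that is a quasi-isomorphism on every graded
piece. The complex $\Fil_{p_s}(C,C')$ has a finite filtration whose quotients are the
Hom complexes between graded pieces. Therefore
\begin{equation}\label{eq:precomp}
\text{precomposition with a $p_s$-equivalence is a quasi-isomorphism on
$\Fil_{p_s}(-,C')$.}
\end{equation}

At a crossing, a $p_s$-equivalence forces the differentials on both blocks to vanish.
Otherwise both blocks would be acyclic, and each of the two crossing strands would
have the larger Maslov potential. So the map between the blocks is then an
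isomorphism.

\begin{definition}\label{def:M}
An object of $\cM(T)$ is a sequence $Y=(d_s,\varphi_s)$ of filtered differentials
$d_s$ of degree $1$ on $C_s$, for $0\le s\le n$, and $p_s$-equivalences
$\varphi_s\colon C_{s-1}\to C_s$, for $1\le s\le n$. We impose the \emph{crossing
condition}: at a crossing, $\varphi_s^{\sW\sE}$ does not send the lower basis vector
of $C_\sW$ to a multiple of the lower basis vector of $C_\sE$. The morphisms are
\[
\Hom(Y,Y')=\bigoplus_{s=0}^n\Fil(C_s,C'_s)\ \oplus\
\bigoplus_{s=1}^n\Fil_{p_s}(C_{s-1},C'_s)[-1],
\]
where $C'_s$ denotes $C_s$ with the differential $d_s'$. The differential and the
composition are
\begin{equation}\label{eq:M}
\begin{aligned}
m_1(u,h)_s&=\bigl([d,u_s],\ \varphi'_s\circ u_{s-1}-u_s\circ\varphi_s-[d,h_s]\bigr),\\
\bigl((u',h')\circ(u,h)\bigr)_s&=\bigl(u'_s\circ u_s,\
h'_s\circ u_{s-1}+(-1)^{|u'|}u'_s\circ h_s\bigr).
\end{aligned}
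\end{equation}
\end{definition}

These are the usual formulas for a homotopy fiber product, and $\cM(T)$ is a unital
DG category. A closed morphism $(u,h)$ of degree $0$ is invertible as soon as all
$u_s$ are. Projection to $s=0$ and $s=n$ gives a diagram
$\cM(\cT)=\bigl(\cM(T_\sL)\leftarrow\cM(T)\to\cM(T_\sR)\bigr)$, which depends only on
the combinatorics of the front and on $\mu$.

\subsection{The functor}

\begin{propdef}\label{prop:F}
The assignment $\fF(\epsilon)=\bigl(\epsilon(G_s),\epsilon(\Phi_s)\bigr)$ extends to
an $A_\infty$-functor $\fF\colon\Aug(T)\to\cM(T)$, which commutes strictly with
restriction to the borders.
\end{propdef}

\begin{proof}
By \eqref{eq:G} and \eqref{eq:chain}, $d_s=\epsilon(G_s)$ is a differential and
$\varphi_s=\epsilon(\Phi_s)$ is a $p_s$-filtered chain map. It is the identity on the
graded pieces outside the block, and $\epsilon(P)$ on the block. At a crossing,
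$\epsilon(P)$ is invertible and satisfies the crossing condition. At a vertex, put
$\nu_w=\epsilon(V_w)$. Then \eqref{eq:internal} gives
\[
\nu_0\nu_1+\nu_1\nu_0=0,\qquad \nu_1^2=1-\nu_0\nu_2-\nu_2\nu_0,
\]
so $\nu_1^{\sW\sE}$ is a homotopy equivalence $(C_\sW,-\nu_0)\to(C_\sE,\nu_0)$. By
\eqref{eq:U}, $\epsilon(U)$ is an isomorphism from $(C_\sW,d_{s-1})$ to
$(C_\sW,-\nu_0)$. Hence $\epsilon(P)$ is a quasi-isomorphism. Unmarked cusps are
covered by pulling $\epsilon$ back to $A(\widetilde T)$. So $\fF(\epsilon)$ is an
object of $\cM(T)$.

Now fix $\epsilon_1,\dots,\epsilon_m$, and consider the matrices $G(\xi_s)$ and
$\Phi(\xi_{s-1},\xi_s)$ of the graph $T^{(m)}$, with entries in $\Omega$. Decompose
them according to the copies, into matrices $G_s^{ij}$ and $\Phi_s^{ij}$. These vanish
for $i>j$ and are the data of $\fF(\epsilon_i)$ for $i=j$.

Each $G_s^{ij}$ is filtered, since $a^i$ lies above $b^j$ on the line $x=\xi_s$ only
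if $a\le b$. Each $\Phi_s^{ij}$ is $p_s$-filtered. Indeed, by \eqref{eq:Phi} every
factor of $\Phi(\xi_{s-1},\xi_s)$ fixes the strands outside the box, and sends those in
the box to strands in or below the box. So we obtain an element of total degree one,
\[
\tau=(G_s^{ij},\Phi_s^{ij})\ \in\ \bigoplus_{i<j}\Omega^{ij}\otimes
\Hom\bigl(\fF(\epsilon_i),\fF(\epsilon_j)\bigr).
\]

By \eqref{eq:M}, the Maurer--Cartan equation for a degree one element $(u,h)$ says
that $d_s+u_s$ squares to zero and that $\varphi_s+h_s$ is a chain map. So
\eqref{eq:G} and \eqref{eq:chain} for $T^{(m)}$ are the Maurer--Cartan equation for
$\tau$ with coefficients in $\Omega$. In other words, $\tau$ is a twisting cochain on
the bar construction, which is the same as an $A_\infty$-morphism
\cite[Chapters~2 and~9]{LV}.

Explicitly, $\fF_k(g_k^\vee,\dots,g_1^\vee)$ is the coefficient of
$g_1^{12}\cdots g_k^{k,k+1}$ in $\tau^{1,k+1}$, with its Koszul sign. All entries of
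$\tau$ count half-disks. So by consistency, the coefficient of a word passing through
any increasing sequence of copies is given by the same maps $\fF_k$. The coefficient
of $g_1^{12}\cdots g_k^{k,k+1}$ in the Maurer--Cartan equation is then the $k$-th
functor relation.

Finally, both composites from $\Aug(T)$ to $\cM(T_\sL)$ read off the coefficients of
$G_0^{ij}$, and both composites to $\cM(T_\sR)$ read off those of $G_n^{ij}$.
\end{proof}

\section{Sheaf categories for Legendrian graphs}\label{sec:sheaf}

In this section basepoints play no role, and closed components need not have any.

\subsection{Micro-support and sheaves of rank one}

We work in the DG derived category of bounded complexes of sheaves of $\KK$-vector
spaces on $M$.

\begin{definition}
The full subcategory $\cC_1(T)$ consists of the sheaves $\cF$ such that:
\begin{enumerate}
\item the micro-support $SS(\cF)$ lies in the union of the zero section and
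$\RR_{>0}T$;
\item the stalks of $\cF$ are acyclic for $z\ll0$;
\item at each strand $a$, the map from the stalk on $a$ to the stalk just above $a$
has cone $\KK[\mu(a)]$.
\end{enumerate}
\end{definition}

Such sheaves are automatically constructible, by Proposition~\ref{prop:R} below. For a
continuous function $f(x)$, write $[f]$ for the sheaf $\KK_{\{z>f(x)\}}$. If $f$ is
$C^1$, the nonzero covectors in $SS([f])$ are the positive multiples of $f'dx-dz$
along the graph \cite[\S5.3]{KS}. We also use that, in an exact triangle, the
micro-support of each term lies in the union of the other two.

\begin{lemma}\label{lem:hom}
Let $f,g$ be continuous functions on an interval $J$, possibly a point, such that
$\{f<g\}$ is empty or connected. On $J\times\RR$, the complex $\RHom([f],[g])$ is
$\KK$ if $f\ge g$, and is zero otherwise.
\end{lemma}

\begin{proof}
It is the cohomology of the pair $(\{z>f\},\{f<z\le g\})$. The first space is
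contractible. The second is empty if $f\geq g$, and contractible otherwise.
\end{proof}

\subsection{A combinatorial model}

Let $M_s=M\cap\{x_s\le x\le x_{s+1}\}$ and $L_s=\{x_s\}\times\RR$. A filtered
differential on $C_s$ defines a complex of sheaves on $M_s$,
\[
\fR(C_s)=\bigoplus_a e_a\otimes[f_a].
\]
Its stalk at a point is the subcomplex spanned by the strands strictly below that
point. By Lemma~\ref{lem:hom}, the natural maps
\begin{equation}\label{eq:homs}
\begin{aligned}
\Fil(C_s,C_s')&\to\RHom_{M_s}\bigl(\fR(C_s),\fR(C'_s)\bigr),\\
\Fil_{p_s}(C_{s-1},C'_s)&\to
\RHom_{L_s}\bigl(\fR(C_{s-1})|_{L_s},\fR(C'_s)|_{L_s}\bigr)
\end{aligned}
\end{equation}
are quasi-isomorphisms. Extend all these sheaves by zero to $M$, and set
\begin{equation}\label{eq:R}
\fR(Y)=\Cone\Bigl(\bigoplus_{s=0}^n\fR(C_s)\longrightarrow
\bigoplus_{s=1}^n\fR(C_s)|_{L_s}\Bigr)[-1].
\end{equation}
The component of the arrow on $L_s$ is $\varphi_s$ on $\fR(C_{s-1})$, and minus the
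restriction on $\fR(C_s)$. A morphism $(u,h)$ acts by $u$ on the first sum, by
$(-1)^{|u|}u$ on the second, and by $h$ from the first to the second. By \eqref{eq:M}
this is a DG functor. It commutes strictly with restriction to the borders.

\begin{proposition}\label{prop:R}
The functor $\fR$ is an equivalence $\cM(T)\to\cC_1(T)$.
\end{proposition}

\begin{proof}
Formula \eqref{eq:R} makes sense without the crossing condition, which we drop for
the moment.

\smallskip\noindent\emph{Step 1: $\fR$ is fully faithful.}
Each $\varphi_s$ is a quasi-isomorphism on the stalks along $L_s$. Hence the
projection $\fR(Y)|_{M_s}\to\fR(C_s)$ is a quasi-isomorphism. Apply
$\RHom(\fR(Y),-)$ to the triangle defining $\fR(Y')$. By adjunction, the two other
terms become the sums of the right-hand sides of \eqref{eq:homs}. The functor $\fR$
maps the triangle
\[
\textstyle\Hom(Y,Y')\to\bigoplus_s\Fil(C_s,C_s')\to
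\bigoplus_s\Fil_{p_s}(C_{s-1},C'_s)
\]
to this triangle, by the maps \eqref{eq:homs} on the last two terms. The five lemma
applies.

\smallskip\noindent\emph{Step 2: $\fR(Y)\in\cC_1(T)$ if and only if the crossing
condition holds.}
We only need to find the micro-support at a point $q\in L_s$. Near $q$, the strands
above $q$ contribute nothing. The strands below $q$ contribute a constant subsheaf,
because $\varphi_s$ is a quasi-isomorphism between their spans. The quotient $\cG$ is
built as in \eqref{eq:R} from the strands through $q$ and the corresponding graded
piece $\varphi\colon B\to B'$ of $\varphi_s$. If there are no such strands, then
$\cG=0$.

Suppose $q$ is on the front and is not a crossing. Choose a $C^1$ function $g$ that
lies weakly below the strands through $q$ and is tangent to them at $q$. Replacing
each of these strands by $g$ gives a complex $\cG'\supset\cG$, and
$\cG'\simeq B\otimes[g]$ since $\varphi$ is a quasi-isomorphism. The quotient
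$\cG'/\cG$ is an iterated extension of shifts of the sheaves $[g]/[g_a]$. Here $g_a$
equals $f_a$ on the side of $q$ where the strand $a$ lies, and equals $g$ on the other
side. All these functions are $C^1$ with the same slope at $q$. So the nonzero part of
$SS(\cG)$ over $q$ lies in the ray of $T$.

Suppose $q$ is a crossing of the graphs of $f$ and $g$. Identify the two blocks by
$\varphi$, and let $\lambda_\sW,\lambda_\sE\subset B$ be the lines spanned by their
lower basis vectors. Then $\cG$ is quasi-isomorphic to the subsheaf of the constant
sheaf $B$ with stalks $0,\lambda_\sW,\lambda_\sE,B$ in the bottom, left, right and top
regions. If $\lambda_\sW\ne\lambda_\sE$, it is a sum of shifts of $[f]$ and $[g]$, as
required. If $\lambda_\sW=\lambda_\sE$, a shift of $[\max(f,g)]$ is a summand. Take a
line $z=l(x)$ through $q$ with slope strictly between those of $f$ and $g$. Near $q$,
the set $\{l<z\le\max(f,g)\}$ has two components. So this summand has nonzero local
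cohomology at $q$ with support in $\{z\le l\}$, and $l'dx-dz$ lies in $SS(\cG)$ but
not in $\RR_{>0}T$.

\smallskip\noindent\emph{Step 3: $\fR$ is essentially surjective.}
Let $\cF\in\cC_1(T)$. Over $(x_s,x_{s+1})$, straighten the strands by a
diffeomorphism. Then $\cF$ is pulled back from $\RR_z$ \cite[Proposition~5.4.5]{KS}.
As $dz\notin SS(\cF)$, the stalk on a strand agrees with the stalk just below it. So
if $a$ is the lowest strand, the sections of $\cF$ over $\{z>f_a\}$ form the complex
$\KK[\mu(a)]$. This gives a map $e_a\otimes[f_a]\to\cF$ whose cone satisfies the same
conditions with the strand $a$ removed. By induction and Lemma~\ref{lem:hom},
$\cF\simeq\fR(C_s)$ over the open interval, for some filtered differential $d_s$.

Let $j$ be the inclusion of this open strip in $M_s$. Since $\pm dx\notin SS(\cF)$,
the definition of micro-support gives $\cF|_{M_s}\simeq Rj_*j^{-1}\cF$. The same holds
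for each $[f_a]$. Thus $\cF|_{M_s}\simeq\fR(C_s)$.

On $L_s$ we now have $\fR(C_{s-1})|_{L_s}\simeq\cF|_{L_s}\simeq\fR(C_s)|_{L_s}$. By
\eqref{eq:homs} this isomorphism is represented by a $p_s$-filtered chain map
$\varphi_s$. It is a $p_s$-equivalence, since the stalks along $L_s$ are the steps of
the filtration. The Mayer--Vietoris triangle
$\cF\to\bigoplus\cF_{M_s}\to\bigoplus\cF_{L_s}$ identifies $\cF$ with $\fR(Y)$ for
$Y=(d_s,\varphi_s)$. By Step 2, $Y$ satisfies the crossing condition.
\end{proof}

\subsection{Invariance of sheaf categories}

We use the following form of \cite[Proposition~3.2 and Theorem~3.7]{GKS}. For the
statement on ranks, see \cite[\S7.5]{KS} and \cite[\S\S4--5]{STZ}.

\begin{theorem}\label{thm:GKS}
Let $\psi$ be the time-one map of a compactly supported contact isotopy of $J^1I$.
There is an autoequivalence of the DG derived category of sheaves on $M$ that moves
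micro-supports by $\psi$, and is naturally isomorphic to the identity outside a
compact subset of $M$. At smooth Legendrian points of the micro-support, it preserves
the property of having microlocal rank one in the degree prescribed by a Maslov
potential, when the potential is carried along the isotopy.
\end{theorem}

In particular $\cC_1(\cT)\simeq\cC_1(\psi\cT)$ as diagrams, whenever both fronts are
regular. An isotopy of graphs need not be ambient, because the angles at a vertex may
change; compare \cite{Zhou}. Proposition~\ref{prop:R} takes care of this.

\begin{proposition}\label{prop:inv}
Up to equivalence, $\cC_1(\cT)$ is invariant under Legendrian isotopy.
\end{proposition}

\begin{proof}
Forget the basepoints. Call a graph \emph{stable} if its front is regular and
satisfies Assumption~\ref{ass:slice}, its cusps are semicubical, and no half-edge at a
vertex is tangent to $\partial_y$. The strands on one side of a vertex then have
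distinct second derivatives. So all graphs $C^\infty$-close to a stable one are
stable, with the same combinatorial front. They have the same diagram $\cM$, and hence
equivalent diagrams $\cC_1$.

Every graph is made stable by some $\psi$ as in Theorem~\ref{thm:GKS}. First translate
and rotate slightly near each vertex. Then put the edges in general position by
Legendrian isotopies fixed near the vertices and borders; these extend to contact
isotopies \cite[\S2.6]{Geiges}.

Let $T_t$, $t\in[0,1]$, be an isotopy between graphs with regular fronts. After
rescaling, $I$ does not depend on $t$. Cover $[0,1]$ by finitely many intervals
$J_\alpha$, with maps $\psi_\alpha$ such that $\psi_\alpha T_t$ is stable for all
$t\in J_\alpha$. On $J_\alpha$ the diagram $\cC_1(\psi_\alpha\cT_t)$ is constant up to
equivalence. Theorem~\ref{thm:GKS} compares $\psi_\alpha\cT_t$ with $\psi_\beta\cT_t$
on overlaps, and with $\cT_t$ at $t=0,1$.
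\end{proof}

\section{Augmentations are sheaves for Legendrian graphs}\label{sec:main}

\subsection{Morphisms}

\begin{proposition}\label{prop:ff}
For all augmentations $\epsilon,\epsilon'$, the map
$\fF_1\colon\Hom(\epsilon,\epsilon')\to\Hom(\fF(\epsilon),\fF(\epsilon'))$ is a
quasi-isomorphism.
\end{proposition}

\begin{proof}
Write $\fF(\epsilon)=(d_s,\varphi_s)$ and $\fF(\epsilon')=(d'_s,\varphi'_s)$. We list
the generators of type $(1,2)$ in $T^{(2)}$. On the left border there is one for each
pair $a\le b$; let $X_0$ be the span of their duals. In the box at $p_s$, the strand
$a^1$ crosses $b^2$ when $a>b$ are both in $\sW$ or both in $\sE$. In the first case
$b^2$ is the descending strand, so the type is $(2,1)$. In the second case we get a
generator $\gamma_{ab}$ of type $(1,2)$, lying to the right of both copies of $p_s$.
Let $X_s$ be the span of these $\gamma_{ab}^\vee$.

By Lemma~\ref{lem:local}, the differential of a generator in the $s$-th box involves
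only the left border and the first $s$ boxes. The same is true of $G_s^{12}$ and
$\Phi_s^{12}$. So $\bigoplus_{t\ge s}X_t$ is a subcomplex, and $\fF_1$ maps it into the
subcomplex of those $(u,h)$ with $u_t=h_t=0$ for $t<s$. It suffices to check the claim
on the graded pieces of these finite filtrations. For $s=0$, the map
$X_0\to\Fil(C_0,C_0')$ sends the basis to the matrix units up to sign, and is
bijective.

Let $s\ge1$. Passing to the graded piece means setting all earlier generators of type
$(1,2)$ equal to zero. Choose a line $x=\xi$ to the right of both copies of $p_s$ and
to the left of all the $\gamma_{ab}$. No generator of type $(1,2)$ remains on its
left, so
\[
G(\xi)=d_s\oplus d_s',\qquad\Phi(\xi_{s-1},\xi)=\varphi_s\oplus\varphi_s' .
\]
Let $E_{ab}\colon C_s\to C'_s$ be the matrix unit $e_a\mapsto e'_b$. By
Lemma~\ref{lem:local}(1), continuation across $\gamma_{ab}$ is $1+\gamma_{ab}E_{ab}$.
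The product of any two $E_{ab}$ is zero. Therefore
\[
\Phi(\xi,\xi_s)=1+\sum_{a>b\text{ in }\sE}\gamma_{ab}E_{ab}.
\]
It follows that on the graded piece, $\fF_1$ factors as
\[
X_s\xrightarrow{\ \alpha\ }\Fil(C_s,C_s')\oplus\Fil_{p_s}(C_s,C'_s)[-1]
\xrightarrow{\ \beta\ }\Fil(C_s,C_s')\oplus\Fil_{p_s}(C_{s-1},C'_s)[-1].
\]
The middle term is the shifted cone of the inclusion $\Fil\subset\Fil_{p_s}$, with
differential $([d,u],-u-[d,h])$. The map $\beta$ is
$(u,h)\mapsto(u,h\circ\varphi_s)$. The map $\alpha$ sends $\gamma_{ab}^\vee$ to
$(u_{ab},\pm E_{ab})$, where $\pm u_{ab}$ is the coefficient of $\gamma_{ab}$ in
$G_s^{12}$. It is a chain map, by \eqref{eq:G} and by \eqref{eq:chain} for
$\Phi(\xi,\xi_s)$.

By \eqref{eq:precomp}, $\beta$ is a quasi-isomorphism. The middle term projects
quasi-isomorphically onto $(\Fil_{p_s}/\Fil)[-1]$, which has as a basis the $E_{ab}$
with $a>b$ in $\sE$. The composition of $\alpha$ with this projection is bijective. So
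$\alpha$ is a quasi-isomorphism too.
\end{proof}

\subsection{Objects}

\begin{lemma}\label{lem:vertex}
At a vertex, let $\theta\colon(C_\sW,d_\sW)\to(C_\sE,d_\sE)$ be a quasi-isomorphism
between complexes with filtered differentials. The DGA generated by the corners has an
augmentation $V_w\mapsto\nu_w$ such that $\nu_0=(-d_\sW)\oplus d_\sE$ and
$\nu_1^{\sW\sE}$ is homotopic to $\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:internal}, we need maps $\nu_w$ of degree $1-w$, of the same block shape
as $V_w$, with $(\sum_w Z^w\nu_w)^2=Z^2$ for a central variable $Z$. Split each block
into its cohomology and an acyclic complex. Let $\nu_1$ be $H^*(\theta)$ on the
cohomology of $C_\sW$, its inverse on the cohomology of $C_\sE$, and zero on the
acyclic parts. Let $\nu_2$ be zero on the cohomology, and a square-zero contraction of
$\nu_0$ on each acyclic part. Put $\nu_w=0$ for $w\ge3$. The equation holds on each
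summand. The chain maps $\nu_1^{\sW\sE}$ and $\theta$ agree on cohomology, so they are
homotopic.
\end{proof}

\begin{proposition}\label{prop:es}
Every object $Y=(d_s,\varphi_s)$ of $\cM(T)$ is isomorphic to some $\fF(\epsilon)$.
\end{proposition}

\begin{proof}
Suppose first that every cusp is marked. We construct $\epsilon$ and an isomorphism
$(u,h)\colon\fF(\epsilon)\to Y$ from left to right. Write $C_s^\epsilon$ for $C_s$
with the differential $\epsilon(G_s)$. Start with $\epsilon(K)=d_0$ and $u_0=1$.

Assume that $\epsilon$ is defined to the left of $\xi_{s-1}$, together with a filtered
chain isomorphism $u_{s-1}\colon C_{s-1}^\epsilon\to C_{s-1}$. Let $\theta$ be the map
on blocks induced by the $p_s$-equivalence $\varphi_s\circ u_{s-1}$. We claim that
$\epsilon$ extends across $p_s$ in such a way that
\begin{equation}\label{eq:block}
\theta\simeq b\circ\epsilon(P)
\end{equation}
for an upper triangular chain isomorphism $b$ from the block of $C_s^\epsilon$ to the
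block of $C_s$.
\begin{itemize}
\item At a vertex, use Lemma~\ref{lem:vertex} and set $\epsilon(U)=1$. This respects
\eqref{eq:U}, and \eqref{eq:block} holds with $b=1$.
\item At a crossing $c$, the block differentials vanish, so $\epsilon(\partial c)=0$.
The matrix $\theta$ is invertible, and $\theta_{21}\ne0$ by the crossing condition.
Set $\epsilon(c)=\theta_{11}/\theta_{21}$, which is zero unless $|c|=0$. Then the
matrix $b=\epsilon(P)^{-1}\theta$ is upper triangular.
\end{itemize}

By \eqref{eq:precomp}, there is a $p_s$-filtered chain map
$u_s\colon C_s^\epsilon\to C_s$ such that $u_s\circ\epsilon(\Phi_s)$ and
$\varphi_s\circ u_{s-1}$ differ by a $p_s$-filtered homotopy. By \eqref{eq:block}, the
block of $u_s$ is homotopic to $b$. Extend this homotopy of the block by zero; the
result is $p_s$-filtered. Changing $u_s$ by its boundary, we may assume that the block
of $u_s$ equals $b$. Now $u_s$ is filtered. It is also a $p_s$-equivalence, so its
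diagonal entries outside the block are nonzero, and it is invertible. Choose $h_s$
with $[d,h_s]=\varphi_s\circ u_{s-1}-u_s\circ\epsilon(\Phi_s)$. This completes the
induction.

In general, the above gives an augmentation $\epsilon$ of $A(\widetilde T)$. At each
new basepoint, its values on the two corners of degree $0$ are $t$ and $t^{-1}$ for
some $t\in\KK^\times$. It descends to $A(T)$ if every $t$ is $1$.

Cut $\widetilde T$ into edges at all vertices and basepoints, and choose
$\lambda(e)\in\KK^\times$ for each edge $e$. Multiply each generator that goes from
$e$ to $e'$ by $\lambda(e)^{-1}\lambda(e')$. Since the words of disks are composable,
this is an automorphism of $A(\widetilde T)$. It acts on all $G_s$ and $\Phi_s$ by
diagonal changes of basis, so it preserves the isomorphism class of $\fF(\epsilon)$.
It multiplies each $t$ by the ratio of the values of $\lambda$ on the two adjacent
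edges. Every closed component of $T$ has a vertex or a basepoint, so the new
basepoints join the edges into paths and never into cycles. Choosing $\lambda$
successively along each path makes every $t$ equal to $1$.
\end{proof}

\subsection{Augmentations are sheaves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The diagram $\Aug(\cT)$ was defined in Section~\ref{sec:copies}. We have constructed a
strictly commutative diagram
\[
\begin{tikzcd}
\Aug(T_\sL)\arrow[d,"\fF"']&\Aug(T)\arrow[l]\arrow[r]\arrow[d,"\fF"]&
\Aug(T_\sR)\arrow[d,"\fF"]\\
\cM(T_\sL)\arrow[d,"\fR"']&\cM(T)\arrow[l]\arrow[r]\arrow[d,"\fR"]&
\cM(T_\sR)\arrow[d,"\fR"]\\
\cC_1(T_\sL)&\cC_1(T)\arrow[l]\arrow[r]&\cC_1(T_\sR).
\end{tikzcd}
\]
By Propositions~\ref{prop:ff} and~\ref{prop:es}, each $\fF$ is fully faithful on
cohomology and reaches every object up to isomorphism. The categories and functors in
the middle row are unital. So the cohomology categories in the top row have
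identities, which are preserved by the restriction functors and by $\fF$. This proves
(2), and shows that each $\fF$ is an equivalence. With Proposition~\ref{prop:R} we
obtain (1). Finally, $\cC_1(\cT)$ does not depend on the basepoints, and it is
invariant under Legendrian isotopy by Proposition~\ref{prop:inv}. So (3) follows
from (1).
\end{proof}

\subsection{Example}
Let $T$ be a single vertex with $r$ half-edges, all running to the right border. Then
$C_0=0$. An object of $\cM(T)$ is an acyclic filtered differential on $C_1$, and the
morphisms are the filtered maps. Hence $\Aug(T)\to\Aug(T_\sR)$ is fully faithful, and
its essential image consists of the acyclic Morse complexes. This recovers the local
description of a vertex in \cite[\S6.1]{ABS}, without computing any of the operations
$m_k$.

\begin{thebibliography}{99}

\bibitem{AB} B.~H. An and Y.~Bae, \emph{A Chekanov--Eliashberg algebra for Legendrian
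graphs}, J. Topol. 13 (2020); arXiv:1803.05717.

\bibitem{ABScount} B.~H. An, Y.~Bae and T.~Su, \emph{Augmentations and ruling
polynomials for Legendrian graphs}, Algebr. Geom. Topol. 22 (2022); arXiv:1911.11563.

\bibitem{ABS} B.~H. An, Y.~Bae and T.~Su, \emph{Augmentations are sheaves for
Legendrian graphs}, arXiv:1912.10782.

\bibitem{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Microlocal Morse theory of
wrapped Fukaya categories}, Ann. of Math. 199 (2024); arXiv:1809.08807.

\bibitem{Geiges} H.~Geiges, \emph{An introduction to contact topology}, Cambridge
University Press, 2008.

\bibitem{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf quantization of
Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J.
161 (2012); arXiv:1005.1517.

\bibitem{Henry} M.~B. Henry, \emph{Connections between Floer-type invariants and
Morse-type invariants of Legendrian knots}, Pacific J. Math. 249 (2011);
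arXiv:0911.1735.

\bibitem{HR} M.~B. Henry and D.~Rutherford, \emph{Equivalence classes of augmentations
and Morse complex sequences of Legendrian knots}, Algebr. Geom. Topol. 15 (2015);
arXiv:1407.7003.

\bibitem{Kalman} T.~K\'alm\'an, \emph{Braid-positive Legendrian links}, Int. Math.
Res. Not. (2006).

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren
Math. Wiss. 292, Springer, 1990.

\bibitem{Liu} H.~Liu, \emph{Partially wrapped contact Fukaya categories of 1-jet
spaces}, arXiv:2611.01689.

\bibitem{LV} J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math.
Wiss. 346, Springer, 2012.

\bibitem{Markl} M.~Markl, \emph{Ideal perturbation lemma}, Comm. Algebra 29 (2001);
arXiv:math/0002130.

\bibitem{NZ} D.~Nadler and E.~Zaslow, \emph{Constructible sheaves and the Fukaya
category}, J. Amer. Math. Soc. 22 (2009).

\bibitem{Ng} L.~Ng, \emph{Computable Legendrian invariants}, Topology 42 (2003).

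\bibitem{NRSSZ} L.~Ng, D.~Rutherford, V.~Shende, S.~Sivek and E.~Zaslow,
\emph{Augmentations are sheaves}, Geom. Topol. 24 (2020); arXiv:1502.04939.

\bibitem{RS} D.~Rutherford and M.~Sullivan, \emph{Sheaves via augmentations of
Legendrian surfaces}, arXiv:1912.06186.

\bibitem{STZ} V.~Shende, D.~Treumann and E.~Zaslow, \emph{Legendrian knots and
constructible sheaves}, Invent. Math. 207 (2017); arXiv:1402.0490.

\bibitem{Sivek} S.~Sivek, \emph{A bordered Chekanov--Eliashberg algebra}, J. Topol. 4
(2011); arXiv:1004.4929.

\bibitem{Su} T.~Su, \emph{Ruling polynomials and augmentations for Legendrian
tangles}, arXiv:1707.04948.

\bibitem{Zhou} P.~Zhou, \emph{Sheaf quantization of Legendrian isotopy},
arXiv:1804.08928.

\end{thebibliography}

\end{document}
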